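\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqd}{\stackrel{(d)}{=}}

\title{Limit laws for the number of paths in growth models\\ for series-parallel networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the limit law for the number $P_n$ of source-to-sink paths in Mahmoud's two growth models for series-parallel networks, for which Kuba and Panholzer determined the expectation. In both models, and for all parameter values, there is an exponent $\alpha<1$ such that $n^{-\alpha}\log P_n$ converges almost surely, and in every $L^k$ at a polynomial rate, to a positive random variable with a density. Up to a constant factor, the same variable is the scaling limit of the length of a longest path. The exponent and the limiting distribution are characterized by a fixed-point equation and by explicit moment recurrences.
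\end{abstract}

\section{Introduction}

A series-parallel network is a directed graph with a source and a sink that can be built from single edges by joining networks one after the other or side by side. Mahmoud \cite{M13,M14} proposed two ways of growing such a network at random. In each step a uniformly chosen edge is doubled, in series or in parallel. In the Bernoulli model a coin decides, and the doubling is parallel with probability $p=1-q\in(0,1)$. In the binary model the out-degree of the tail of the edge decides.

Kuba and Panholzer \cite{KP16,KP19} studied both models through recursive trees. They found limit laws for the degrees of the poles and for the length of the path traced by a random walk from source to sink. In a network with $n$ edges this length is of order $n^{\alpha_0}$, where
\[
\alpha_0=q\quad\text{(Bernoulli model)},\qquad \alpha_0=\tfrac{\sqrt5-1}{2}\quad\text{(binary model)}.
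\]
For the number $P_n$ of source-to-sink paths they obtained the asymptotics of $\E(P_n)$, which grows exponentially, and left the distribution open. We know of no later result on it.

This work settles that question for both models. Let $M_n$ be the length of a longest source-to-sink path. We show that there are constants $\alpha\in(\alpha_0,1)$ and $\rho>0$, and a positive random variable $\Lambda$ with a density, such that
\[
\frac{\log P_n}{n^{\alpha}}\longrightarrow\rho\Lambda,\qquad \frac{M_n}{n^{\alpha}}\longrightarrow\Lambda,
\]
almost surely and in every $L^k$ (Theorems~\ref{thm:long} and~\ref{thm:main}). So a typical network has only stretched-exponentially many paths, and $\E(P_n)$ is carried by rare networks. The law of $\Lambda$ is described by a recurrence of convolution type for its negative moments. The exponent $\alpha$ is the exact threshold at which this recurrence starts to produce a moment sequence (Theorems~\ref{thm:bern} and~\ref{thm:bin}). We do not obtain closed forms for $\alpha$ or $\rho$, and we do not treat the additional growth rules introduced in \cite{KP19}.

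The closest earlier result is due to Adhikari, Borga, Budzinski, Da Silva and S\'enizergues \cite{ABBDS}. They prove an almost sure limit law, with an explicit exponent, for the longest path when the composition tree is a \emph{uniform} binary tree with random signs. Equivalently, they treat the longest increasing subsequence of samples from the Brownian separable permuton. They mention the recursive separable permutations of F\'eray and Rivera-Lopez \cite{FR} as a case for further study, and Corollary~\ref{cor:lis} settles that case. For the model of Hambly and Jordan \cite{HJ}, where all edges are doubled simultaneously, logarithmic growth rates of distance and resistance are established in \cite{DHLZ}. Critical constants for $(\min,+)$ fixed-point equations on hierarchical graphs are studied in \cite{KKT}.

Our proof views the maximal weight of a path as a monotone, convex, homogeneous map of the edge weights, and linearizes this map at an eigenvector. For such maps in finite dimension see Akian and Gaubert \cite{AG}. We also use recursive tree processes in the sense of Aldous and Bandyopadhyay \cite{AB}, and a two-norm inequality of the kind going back to Doeblin and Fortet \cite{DF}. The two estimates specific to our problem are a bound for sparse weights (Lemma~\ref{lem:bounds}) and a cancellation produced by serial doublings (Lemma~\ref{lem:cancel}).

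\section{Series-parallel networks and description via binary trees}

Both models start from a single edge $G_1$, and $G_{n+1}$ arises from $G_n$ by doubling a uniformly chosen edge. To treat them together we give each edge a type. A doubled edge of type $i$ is replaced by two edges of types $i'$ and $i''$. We record the kind of doubling by an operation $\oplus$, which is $+$ for a serial doubling and $\vee=\max$ for a parallel one.

\subsection{Bernoulli model}

There is one type, called $s$. At each doubling, independently, $\oplus$ equals $\vee$ with probability $p$ and $+$ with probability $q$.

\subsection{Binary model}

An edge is free (type $f$) if its tail has out-degree $1$, and saturated (type $s$) if its tail has out-degree $2$. A free edge is doubled in parallel and a saturated edge in series, so
\[
(f',f'',\oplus)=(s,s,\vee),\qquad (s',s'',\oplus)=(s,f,+).
\]
A doubling does not change the types of the other edges. The initial edge is free, but we also consider the process started from a saturated edge.

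\subsection{Continuous time and fixed-point equations}

Give the edges independent $\mathrm{Exp}(1)$ lifetimes, and double each edge when its lifetime ends. The edges that ever exist form an infinite binary tree. Let $G(t)$ be the network at time $t$ and $N(t)$ its number of edges. Then $G(t)=G_{N(t)}$, where $(G_n)$ is the discrete model and is independent of the process $N$. Moreover $N$ is a Yule process \cite{AN}. Thus $N(t)$ is geometric on $\{1,2,\dots\}$ with mean $e^t$, and
\begin{equation}\label{eq:yule}
e^{-t}N(t)\to\cE\sim\mathrm{Exp}(1)\ \text{ a.s.},\qquad \E\big((e^{-t}N(t)-\cE)^2\big)=e^{-t}.
\end{equation}

For $a>0$ we consider two systems of equations for laws on $[0,\infty)$, with one law for each type $i$:
\begin{align}
W_i&\eqd V^a\,(W_{i'}\oplus W_{i''}),\label{eq:W}\\
\Lambda_i&\eqd U^a\Lambda_{i'}\oplus(1-U)^a\Lambda_{i''}.\label{eq:L}
\end{align}
Here $U$ and $V$ are uniform on $(0,1)$. All ingredients on a right-hand side are independent, also when $i'=i''$. A solution is \emph{non-trivial} if not all of its components vanish almost surely.

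For independent standard exponentials $\cE,\cE',\cE''$ we have $(\cE U,\cE(1-U))\eqd(V\cE',V\cE'')$. So multiplication by an independent factor $\cE^a$ turns the map on the right of \eqref{eq:L} into the map on the right of \eqref{eq:W}. In particular it turns solutions of \eqref{eq:L} into solutions of \eqref{eq:W}.

In both models, numbers $z_i\in[0,1]$ satisfy
\begin{equation}\label{eq:01}
z_i=z_{i'}z_{i''}\ \text{ for all }i\quad\Longrightarrow\quad\text{all $z_i$ are $0$, or all $z_i$ are $1$}.
\end{equation}
Taking $z_i=\PP\{W_i=0\}$ shows that all components of a non-trivial solution are almost surely positive.

Below, $c$ and $C$ are positive constants that may change from line to line. They may depend on the model and on a moment order $k$.

\section{Weighted paths in both growth models}

\subsection{Solutions with finite moments}

\begin{lemma}\label{lem:exist}
For some $a>0$, system \eqref{eq:W} has a non-trivial solution with all moments finite.
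\end{lemma}

\begin{proof}
Put $\ell_s=1$ and, in the binary model, $\ell_f=\alpha_0$. Given laws with $\sum_i\ell_i\E W_i=1$, define
\[
a=\sum_i\ell_i\,\E(W_{i'}\oplus W_{i''})-1,
\]
and map these laws to the laws of $V^a(W_{i'}\oplus W_{i''})$. Since $\E V^a=1/(1+a)$, the normalization is preserved. From $x\vee y\ge x$ we get $a\ge\alpha_0$; in the binary model this uses $\alpha_0(1+\alpha_0)=1$.

Let $r>1/\alpha_0$ be an integer, and suppose $\E W_i^r\le K_r$ for all $i$. We have $\E W_i\le2$ and $(x+y)^r\le x^r+y^r+2^r(x^{r-1}y+xy^{r-1})$. So the new $r$-th moments are at most
\[
\frac{2K_r+2^{r+2}K_r^{1-1/r}}{1+r\alpha_0}.
\]
As $1+r\alpha_0>2$, this is at most $K_r$ if $K_r\ge1$ is large enough. The normalized families obeying these bounds for all such $r$ form a non-empty, convex, weakly compact set. The map sends this set into itself, and it is continuous there by uniform integrability. The Schauder--Tychonoff theorem gives a fixed point.
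\end{proof}

From now on we fix \emph{any} non-trivial solution of \eqref{eq:W} with all moments finite, and call its exponent $\alpha$. Each $W_i$ has a density because of the factor $V^\alpha$. Hence
\[
\gamma:=\frac{\E(W_s\vee W_s')}{\E W_s}\in(1,2),
\]
where $W_s'$ is an independent copy of $W_s$. Taking expectations in \eqref{eq:W} gives
\begin{equation}\label{eq:gamma}
\alpha=q+p(\gamma-1)\quad\text{(Bernoulli model)},\qquad \alpha(1+\alpha)=\gamma\quad\text{(binary model)}.
\end{equation}
In both cases $\alpha_0<\alpha<1$.

\begin{lemma}\label{lem:tail}
We have $\PP\{W_i>x\}\ge e^{-C(1+x)}$ for all $x\ge0$ and all $i$.
\end{lemma}

\begin{proof}
Use \eqref{eq:W} once in the Bernoulli model and twice in the binary model, and require each $V$ to exceed $e^{-\varepsilon}$. For $0<\varepsilon\le1$ this gives
\[
\PP\{W_s>2e^{-2\alpha\varepsilon}x\}\ge c\,\varepsilon^2\,\PP\{W_s>x\}^2 .
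\]
Choose $x_0>0$ with $\PP\{W_s>x_0\}>0$, and put $x_{j+1}=2\exp(-2\alpha2^{-j})\,x_j$. Then $x_j\ge e^{-4}2^jx_0$. The numbers $u_j=-\log\PP\{W_s>x_j\}$ satisfy $u_{j+1}\le2u_j+C(j+1)$, so $u_j\le C2^j$. This proves the claim for $s$. For $f$ use $\PP\{W_f>x\}\ge\frac12\PP\{W_s>2x\}$.
\end{proof}

\subsection{Marked trees and uniform bounds}

Let $v$ be a node of the binary tree, with lifetime $\tau_v$, operation $\oplus_v$ and children $v1,v2$. We attach marks $W^v$ to the nodes so that
\begin{equation}\label{eq:marks}
W^v=e^{-\alpha\tau_v}\,(W^{v1}\oplus_vW^{v2}).
\end{equation}
To do so, give the nodes of generation $n$ independent marks with the laws of the $W_i$, according to type, and compute the earlier marks by \eqref{eq:marks}. By \eqref{eq:W} these constructions are consistent in $n$, so Kolmogorov's theorem applies.

Let $\Omega$ be the space of marked trees, and let $\PP_i$ be the resulting law when the root has type $i$. Let $\PP$ be the average of the $\PP_i$, so that $\PP_i\le2\PP$. Norms $\|\cdot\|_k$ refer to $\PP$. We write $W$ for the mark of the root.

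For an edge $v$ of $G(t)$, let $\theta_v=\theta_v^t(\omega)\in\Omega$ be the marked subtree rooted at $v$, with the lifetime of $v$ replaced by its remaining lifetime at time $t$ and the root mark recomputed by \eqref{eq:marks}. The exponential law has no memory. So, given the history $\mathcal F_t$ of the network up to time $t$, the trees $\theta_v$ are independent, and $\theta_v$ has law $\PP_i$ if $v$ has type $i$.

For a real function $\xi$ on $\Omega$ define
\[
X_t(\xi)=\max_{\pi}\sum_{v\in\pi}\xi(\theta_v),\qquad T_t\xi=e^{-\alpha t}X_t(\xi),
\]
where $\pi$ ranges over the source-to-sink paths of $G(t)$. A path of $G(t+u)$ consists of a path $\pi$ of $G(t)$ together with a path in the network grown from each $v\in\pi$. Together with \eqref{eq:marks}, this gives
\[
T_{t+u}=T_tT_u,\qquad T_tW=W.
\]
The maps $T_t$ are monotone, subadditive and positively homogeneous, and $|T_t\xi-T_t\eta|\le T_t|\xi-\eta|$.

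The law of $T_t\xi$ depends only on the laws of $\xi$ under the $\PP_i$, and it is stochastically increasing in these laws. Since $W$ has no atoms, every family of laws is realized by some $\xi$. Finally, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\big(\min_i\E_iW\big)\,T_t1\le\E(T_tW\mid\mathcal F_t)=\E(W\mid\mathcal F_t).
\end{equation}

Fix an integer $k>1/\alpha$, and let $k'$ be its conjugate exponent.

\begin{lemma}\label{lem:bounds}
For all $\eta\ge0$ and $t\ge0$,
\begin{align}
\E(T_t\eta)&\le C\int_0^\infty\PP\{\eta>x\}^{\alpha}\,dx,\label{eq:sparse}\\
\|T_t\eta\|_k&\le Ce^{t}\|\eta\|_1+Ce^{-(\alpha-1/k)t}\|\eta\|_k,\label{eq:two}\\
\|T_t\eta\|_k&\le C\|\eta\|_k.\label{eq:lip}
\end{align}
\end{lemma}

\begin{proof}
We have $T_t\eta\le\int_0^\infty T_t\one_{\{\eta>x\}}\,dx$. So for \eqref{eq:sparse} it suffices to show $\E(T_t\one_A)\le Cb^\alpha$ when $b=\PP(A)>0$. Put $u=\log(1/b)$. If $t\le u$, summing over all edges gives
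\[
\E(T_t\one_A)\le2b\,e^{(1-\alpha)t}\le2b^\alpha.
\]

Now let $t>u$, and let $J$ be the number of edges $v$ of $G(u)$ with $\theta_v\in A$. Then $T_u\one_A\le b^\alpha J$. Under each $\PP_i$, the variable $J$ is stochastically dominated by the number of successes in $N(u)$ independent trials with success probability $b'=\min(2b,1)$. The variable $N(u)$ is geometric with mean $1/b$. So after any success, a further one occurs with probability
\[
\frac{(1-b)b'}{b+(1-b)b'}\le\frac23 .
\]
Hence $\PP_i\{J>m\}\le(2/3)^m$ for integers $m\ge0$. By Lemma~\ref{lem:tail}, $J$ is stochastically dominated by $C(1+W)$ under each $\PP_i$, with $C$ independent of $A$. Using \eqref{eq:jensen} we conclude that
\[
\E(T_t\one_A)\le b^\alpha\,\E(T_{t-u}J)\le Cb^\alpha\big(\E(T_{t-u}1)+\E W\big)\le Cb^\alpha .
\]

Rosenthal's inequality \cite{R} states that independent variables $\eta_v\ge0$ satisfy
\[
\E\Big(\sum\eta_v\Big)^k\le C\Big(\sum\E\eta_v\Big)^k+C\sum\E\eta_v^k.
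\]
Apply it, given $\mathcal F_t$, to the sum of $\eta(\theta_v)$ over all edges of $G(t)$. Since $\|N(t)\|_k\le Ce^t$, this yields \eqref{eq:two}.

As $k\alpha>1$, Markov's inequality and \eqref{eq:sparse} give $\|T_t\eta\|_1\le C\|\eta\|_k$. Fix $u$ so large that the last coefficient in \eqref{eq:two} is at most $\frac12$ at time $u$. Then
\[
\|T_{t+u}\eta\|_k\le C\|\eta\|_k+\tfrac12\|T_t\eta\|_k\qquad(t\ge0).
\]
For $t\le u$ the bound \eqref{eq:lip} follows from \eqref{eq:two}, and iteration gives it for all $t$.
\end{proof}

\subsection{Linearization and convergence}

The marks select a path $\pi^*(t)$ in $G(t)$. At a serial doubling we keep both children. At a parallel doubling we keep the child with the larger mark, or the first child in case of a tie. Put $T=T_1$ and
\[
Q\xi=e^{-\alpha}\sum_{v\in\pi^*(1)}\xi(\theta_v).
\]
The operator $Q$ is linear and positive, with $QW=W$ and $Q\xi\le T\xi$. Its powers are $Q^n\xi=e^{-\alpha n}\sum_{v\in\pi^*(n)}\xi(\theta_v)$. By \eqref{eq:lip} they are uniformly bounded on $L^k$.

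\begin{lemma}\label{lem:phi}
There is $h\in L^{k'}$ with $h\ge c>0$ such that $\Phi(\xi):=\E(h\xi)$ satisfies $\Phi(W)=1$ and $\Phi(Q\xi)=\Phi(\xi)$ for all $\xi\in L^k$.
\end{lemma}

\begin{proof}
Given $\mathcal F_n$, the indicator of $\{v\in\pi^*(n)\}$ depends only on the values $W(\theta_w)$ for edges $w$ of $G(n)$. It is non-decreasing in $W(\theta_v)$. Integrating out the edges $w\ne v$ and summing over $v$ gives $\E(Q^n\xi)=\E(h_n\xi)$. Here $h_n\ge0$ is a function of the root type and of $W$ that is non-decreasing in $W$.

Functions of this kind form a closed convex cone in $L^{k'}$, and $\|h_n\|_{k'}\le C$ by duality. Let $h$ be a weak limit point of the Ces\`aro means of $h_n/\E W$. Then $h$ lies in the cone, $\Phi(W)=1$ and $\Phi\circ Q=\Phi$.

It remains to bound $h$ from below. Since $h\neq0$, there are a type $j$ and a number $K$ such that $h\ge c$ whenever the root has type $j$ and $W\ge K$. Fix a type $i$. We choose a network as follows.
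\begin{itemize}
\item If $j=s$, take the two edges produced by one serial doubling. One of them has type $i$. Call it $v$, and call the other $w$.
\item If $j=f$, take the same two edges, in parallel with a third edge $w'$ of type $s$.
\end{itemize}
Let $B$ be the event that the root has type $j$, that $G(1)$ is this network, that $W(\theta_w)\ge e^\alpha K$, and that $W(\theta_w)>W(\theta_{w'})$ if $w'$ is present. By Lemma~\ref{lem:tail}, $\PP(B)>0$. On $B$ we have $v\in\pi^*(1)$ and $W\ge K$. Given $B$, the tree $\theta_v$ has law $\PP_i$. Thus, for $\xi\ge0$,
\[
\Phi(\xi)=\Phi(Q\xi)\ge c\,e^{-\alpha}\,\PP(B)\,\E_i\xi .
\]
Averaging over $i$ proves the claim.
\end{proof}

Always $\Phi(|Q\xi|)\le\Phi(Q|\xi|)=\Phi(|\xi|)$. For centred $\xi$ there is a strict gain.

\begin{lemma}\label{lem:cancel}
For every $\varepsilon>0$ there is $\varepsilon'>0$ with the following property. If $\|\xi\|_k\le1$, $\Phi(\xi)=0$ and $\Phi(|\xi|)\ge\varepsilon$, then $\Phi(|Q\xi|)\le\Phi(|\xi|)-\varepsilon'$.
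\end{lemma}

\begin{proof}
We have $\Phi(\xi_+)=\Phi(\xi_-)\ge\varepsilon/2$. H\"older's inequality gives
\[
\Phi(\xi_\pm)\le b\,\Phi(1)+\|h\one_{\{\pm\xi>b\}}\|_{k'}\qquad(b>0).
\]
Since $h^{k'}$ is integrable, there is $b\in(0,1)$, depending on $\varepsilon$ but not on $\xi$, such that $\PP\{\xi>b\}\ge b$ and $\PP\{\xi<-b\}\ge b$. So there are types $i,j$ with $\PP_i\{\xi>b\}\ge b$ and $\PP_j\{\xi<-b\}\ge b$.

In the Bernoulli model let $H$ consist of two edges in series. In the binary model let $H$ be the series of four blocks: an edge of type $s$, two parallel edges of type $s$, an edge of type $f$, and another edge of type $f$. In both cases $\PP_s\{G(1)=H\}>0$. Moreover $H$ has two distinct blocks, with at most three edges in total, such that the first consists of edges of type $i$ and the second of edges of type $j$.

With probability at least $cb^3$, we have $G(1)=H$, $\xi(\theta_v)>b$ throughout the first block, and $\xi(\theta_v)<-b$ throughout the second. The path $\pi^*(1)$ crosses both blocks. So on this event $\min(Q\xi_+,Q\xi_-)\ge e^{-\alpha}b$. Now apply $\Phi$ to the identity
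\[
|Q\xi|=Q|\xi|-2\min(Q\xi_+,Q\xi_-),
\]
and use $h\ge c$.
\end{proof}

\begin{proposition}\label{prop:conv}
There is $\delta>0$ such that for every $\xi\ge0$ in $L^k$ there is a number $\kappa(\xi)\ge\Phi(\xi)$ with
\[
\|T_t\xi-\kappa(\xi)W\|_k\le Ce^{-\delta t}\|\xi\|_k\qquad(t\ge0).
\]
In particular $\kappa(\xi)>0$ unless $\xi=0$ almost surely.
\end{proposition}

\begin{proof}
Put $\xi_n=T^n\xi$ and $d(\xi)=\|\xi-\Phi(\xi)W\|_k$. Note that $d(\xi)\le C\|\xi-\lambda W\|_k$ for every $\lambda$. Since $T$ fixes $\Phi(\xi)W$, the bound \eqref{eq:lip} gives $\|\xi_n-\Phi(\xi)W\|_k\le Cd(\xi)$. So there is a constant $C_0$ such that, for all $\xi\ge0$ and all $n$,
\begin{equation}\label{eq:C0}
d(\xi_n)\le C_0\,d(\xi),\qquad|\Phi(\xi_n)-\Phi(\xi)|\le C_0\,d(\xi).
\end{equation}

We claim that there is an integer $n_1$, independent of $\xi$, with $d(\xi_{n_1})\le d(\xi)/2$. This is clear if $d(\xi)=0$. Otherwise we may assume $C_0d(\xi)=1$, by homogeneity. Put
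\[
R_n=T\xi_n-Q\xi_n\ge0,\qquad\Delta_n=\xi_n-\Phi(\xi_n)W.
\]
Then $\Phi(R_n)=\Phi(\xi_{n+1})-\Phi(\xi_n)$, so $\sum_n\Phi(R_n)\le1$ by \eqref{eq:C0}. Also $\|\Delta_n\|_k\le1$, $\Phi(\Delta_n)=0$, and
\[
\Delta_{n+1}=Q\Delta_n+R_n-\Phi(R_n)W.
\]
For any $\varepsilon>0$, Lemma~\ref{lem:cancel} therefore gives
\[
\Phi(|\Delta_{n+1}|)\le\Phi(|\Delta_n|)+2\Phi(R_n)-\varepsilon'\,\one_{\{\Phi(|\Delta_n|)\ge\varepsilon\}}.
\]
Summing over $n$ shows that $\Phi(|\Delta_n|)\ge\varepsilon$ for at most $(\|h\|_{k'}+2)/\varepsilon'$ indices $n$. So there is $n\le n_0(\varepsilon)$ with $\|\Delta_n\|_1\le C\varepsilon$, where $n_0(\varepsilon)$ does not depend on $\xi$. For this $n$ and $n_1=n_0(\varepsilon)+m$, the bounds \eqref{eq:C0} and \eqref{eq:two} give
\[
d(\xi_{n_1})\le C_0\,d(\xi_{n+m})\le C\big\|T^m|\Delta_n|\big\|_k\le C\big(e^m\varepsilon+e^{-(\alpha-1/k)m}\big).
\]
Choose first $m$ and then $\varepsilon$ so that the right side is at most $1/(2C_0)$. This proves the claim.

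The claim and \eqref{eq:C0} yield $d(\xi_n)\le Ce^{-\delta n}\|\xi\|_k$. The sequence $\Phi(\xi_n)$ is non-decreasing, and by \eqref{eq:C0} its limit $\kappa(\xi)$ satisfies $\kappa(\xi)-\Phi(\xi_n)\le C_0d(\xi_n)$. This proves the proposition for integer $t$. For other $t$, apply $T_{t-\lfloor t\rfloor}$ and use \eqref{eq:lip}.
\end{proof}

\section{Limit laws for both growth models}

\subsection{Length of a longest path from source to sink}

We have $X_t(1)=M_{N(t)}$. By Proposition~\ref{prop:conv}, $e^{-\alpha t}M_{N(t)}$ converges to $\kappa(1)W$ in every $L^k$, at an exponential rate. We rescale $W$ so that $\kappa(1)=1$.

The solution of \eqref{eq:W} that we fixed was arbitrary among the non-trivial solutions with finite moments, whereas the law of $M_{N(t)}$ does not depend on this choice. Hence $\alpha$ is unique, and so is the solution, up to a common factor.

The next lemma returns to discrete time. Put $\Lambda=W\cE^{-\alpha}$.

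\begin{lemma}\label{lem:transfer}
Let $S_n$ be a function of $G_n$ that is non-decreasing in $n$, and let $\kappa>0$. Suppose that for every $k$ there is $\delta>0$ with $\|e^{-\alpha t}S_{N(t)}-\kappa W\|_k=\mathcal O(e^{-\delta t})$. Then $n^{-\alpha}S_n\to\kappa\Lambda$ almost surely. The variable $\Lambda$ is independent of the process $N$ and has finite moments. For every $k$ there is $\delta'>0$ with
\[
\|n^{-\alpha}S_n-\kappa\Lambda\|_k=\mathcal O(n^{-\delta'}).
\]
\end{lemma}

\begin{proof}
By the Borel--Cantelli lemma, $e^{-\alpha t}S_{N(t)}\to\kappa W$ almost surely along $t\in\varepsilon\mathbb N$, for each $\varepsilon>0$. Monotonicity extends this to real $t\to\infty$. Evaluating at the jump times of $N$ and using \eqref{eq:yule} gives $n^{-\alpha}S_n\to\kappa\Lambda$. So $\Lambda$ is a function of $(G_n)$, and hence independent of $N$. In particular $\E W^k=\Gamma(1+k\alpha)\,\E\Lambda^k$.

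For the rate, take $t=\log n$ and $b=n^{-\varepsilon}$, where $0<\varepsilon<\min(\frac13,\delta)$. Consider the events
\[
A_+=\{N(t)\ge n,\ \cE\le1+b\},\qquad A_-=\{N(t)\le n,\ \cE\ge1-b\}.
\]
By \eqref{eq:yule} and Chebyshev's inequality, $\PP(A_\pm)\ge cb-4/(nb^2)\ge cb/2$ for large $n$. On $A_\pm$, monotonicity gives
\[
(n^{-\alpha}S_n-\kappa\Lambda)_\pm\le|e^{-\alpha t}S_{N(t)}-\kappa W|+\kappa b\Lambda .
\]
The left side and $\Lambda$ are independent of $A_\pm$. Therefore
\[
\|(n^{-\alpha}S_n-\kappa\Lambda)_\pm\|_k\le Cn^{-\delta}b^{-1/k}+Cb. \qedhere
\]
\end{proof}

The lemma applies to $S_n=M_n$. To identify the limit, let the superscripts $1,2$ refer to the two subtrees of the root, and let $\tau$ be the lifetime of the root. Combining \eqref{eq:marks} with $\cE=e^{-\tau}(\cE^{1}+\cE^{2})$ gives
\[
\Lambda=U^\alpha\Lambda^{1}\oplus(1-U)^\alpha\Lambda^{2},\qquad U=\frac{\cE^{1}}{\cE^{1}+\cE^{2}}.
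\]
Here $U$ is uniform and independent of $(\oplus,\Lambda^1,\Lambda^2)$. So the laws of $\Lambda$ under the $\PP_i$ solve \eqref{eq:L} with $a=\alpha$. Given $(\oplus,\Lambda^1,\Lambda^2)$, the right side is a piecewise smooth function of $U$ with at most one critical point. Hence $\Lambda$ has a density.

Finally, let $(\tilde\Lambda_i)$ be a non-trivial solution of \eqref{eq:L} with finite moments, for some $a>0$. Then $(\cE^a\tilde\Lambda_i)$ solves \eqref{eq:W}. So $a=\alpha$, and $\cE^\alpha\tilde\Lambda_i\eqd c\,\cE^\alpha\Lambda_i$ for all $i$ and some $c>0$. The characteristic function of $\log\cE$ is $x\mapsto\Gamma(1+\mathrm ix)$, which has no zeros. Thus $\tilde\Lambda_i\eqd c\Lambda_i$. We have proved the following.

\begin{theorem}\label{thm:long}
Consider the Bernoulli model with any $p\in(0,1)$, or the binary model. There is exactly one $a>0$ for which \eqref{eq:L} has a non-trivial solution with all moments finite. This value $\alpha$ satisfies $\alpha_0<\alpha<1$, and the solution is unique up to a common factor. The length of a longest source-to-sink path satisfies
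\[
\frac{M_n}{n^\alpha}\longrightarrow\Lambda\qquad\text{almost surely},
\]
and for every $k\ge1$ the error is $\mathcal O(n^{-\delta})$ in $L^k$, for some $\delta=\delta(k)>0$. The limit is positive and has a density. For a suitable choice of the common factor, it is distributed as $\Lambda_s$ in the Bernoulli model and as $\Lambda_f$ in the binary model.
\end{theorem}

The recursive separable permutation of \cite{FR} grows by replacing a uniformly chosen point with two adjacent points. These are in increasing order with probability $q$, and in decreasing order otherwise. The length of a longest increasing subsequence adds up under direct sums, and it is the maximum under skew sums. So, as a process in $n$, it is distributed as $M_n$ in the Bernoulli model.

\begin{corollary}\label{cor:lis}
Let $\sigma_n$ be the recursive separable permutation of size $n$ in which inflations are increasing with probability $q\in(0,1)$. The length of its longest increasing subsequence, divided by $n^\alpha$, converges almost surely and in every $L^k$. The exponent and the limit law are those of the Bernoulli model with $p=1-q$.
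\end{corollary}

\subsection{Number of paths from source to sink}

Put $Y_t=\log P_{N(t)}$ and $y_t=e^{-\alpha t}Y_t$, regarded as functions on $\Omega$. A path is a set of edges, so $0\le Y_t\le N(t)\log2$. Sorting the paths of $G(t+u)$ by the path $\pi$ of $G(t)$ which they refine, we get
\[
e^{Y_{t+u}}=\sum_\pi\exp\Big(\sum_{v\in\pi}Y_u(\theta_v)\Big).
\]
This sum has $e^{Y_t}$ terms, and the largest is $\exp X_t(Y_u)$. Consequently
\begin{equation}\label{eq:sandwich}
T_ty_u\le y_{t+u}\le T_ty_u+e^{-\alpha u}y_t .
\end{equation}
Taking $u=1$ and using \eqref{eq:lip} gives $\|y_{t+1}\|_k\le C+e^{-\alpha}\|y_t\|_k$. Hence $\sup_t\|y_t\|_k<\infty$.

We may assume $\delta\le\alpha$ in Proposition~\ref{prop:conv}. That proposition and \eqref{eq:sandwich} then give
\[
\|y_t-\kappa(y_u)W\|_k\le Ce^{-\delta u}\qquad\text{for }t\ge2u.
\]
It follows that $|\kappa(y_u)-\kappa(y_{u'})|\le Ce^{-\delta u}$ for $u'\ge u$. So $\kappa(y_u)$ has a limit $\rho$, and
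\[
\|y_t-\rho W\|_k\le Ce^{-\delta t/2}.
\]
The left inequality in \eqref{eq:sandwich} gives $\rho\ge\kappa(y_1)$. This is positive, because $Y_1>0$ with positive probability. A doubling never decreases the number of paths, so Lemma~\ref{lem:transfer} applies to $S_n=\log P_n$. This proves our main result.

\begin{theorem}\label{thm:main}
Consider the Bernoulli model with any $p\in(0,1)$, or the binary model, and let $\alpha$ and $\Lambda$ be as in Theorem~\ref{thm:long}. There is a constant $\rho\in(0,\infty)$ such that the number $P_n$ of source-to-sink paths satisfies
\[
\frac{\log P_n}{n^\alpha}\longrightarrow\rho\Lambda\qquad\text{and}\qquad\frac{\log P_n}{M_n}\longrightarrow\rho\qquad\text{almost surely}.
\]
Moreover, for every $k\ge1$ there is $\delta>0$ such that $\|n^{-\alpha}\log P_n-\rho\Lambda\|_k=\mathcal O(n^{-\delta})$.
\end{theorem}

\section{The exponent and the limiting distribution}

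\subsection{Range of solvability}

Without a moment condition, $\alpha$ becomes a threshold, much like the minimal speed of a travelling wave.

\begin{proposition}\label{prop:range}
System \eqref{eq:L} has a non-trivial solution if and only if $a\ge\alpha$.
\end{proposition}

\begin{proof}
A non-trivial solution of \eqref{eq:L} gives one of \eqref{eq:W}. Let $\xi$ be a function on $\Omega$ having these laws. The construction \eqref{eq:marks}, carried out with exponent $a$, shows that the law of $e^{-at}X_t(\xi)$ does not depend on $t$. On the other hand, $X_t(\xi)\ge X_t(\min(\xi,1))$. By Proposition~\ref{prop:conv}, $e^{-\alpha t}X_t(\min(\xi,1))$ has a positive limit. Hence $a\ge\alpha$.

The case $a=\alpha$ is covered by Theorem~\ref{thm:long}, so let $a>\alpha$. Iterate the map in \eqref{eq:L}, starting from the law of $\cE^{-a}$ for each type, and call the iterates $\Lambda_i^{(n)}$. We have $\min(\cE'/U,\cE''/(1-U))\eqd\cE$, so the starting law would be fixed if $\oplus$ were always $\vee$. Since $x+y\ge x\vee y$, the iterates increase stochastically. They converge to a solution of \eqref{eq:L} with values in $(0,\infty]$. By \eqref{eq:01}, applied to the probabilities of being finite, it suffices to exclude that all components are almost surely infinite.

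The variables $W_i^{(n)}=\cE^a\Lambda_i^{(n)}$ are the iterates of the map in \eqref{eq:W}, started from the law with tail
\[
\PP\{W^{(0)}>x\}=\frac1{1+x^{1/a}}.
\]
Let $\xi$ have this law under each $\PP_i$. Summing a geometric series shows that the maximum of $N(t)$ independent copies of $W^{(0)}$ is distributed as $e^{at}W^{(0)}$. Every edge lies on a source-to-sink path, so $X_t(\xi)$ stochastically dominates $e^{at}W^{(0)}$. Apply this to the subtrees rooted in generation $n$, all of which are born before time $t$ with probability tending to $1$. We obtain
\[
\PP\{W_i^{(n)}>x\}\le\liminf_{t\to\infty}\PP_i\{e^{-at}X_t(\xi)>x\}.
\]

Put $K=2^ae^{at}$. The probability that some edge of $G(t)$ has $\xi(\theta_v)>K$ is at most $e^tK^{-1/a}=\frac12$. By \eqref{eq:sparse},
\[
\E X_t(\min(\xi,K))\le Ce^{\alpha t}\int_0^Kx^{-\alpha/a}\,dx\le C_a\,e^{at}.
\]
Thus $\PP\{e^{-at}X_t(\xi)>x\}\le\frac12+C_a/x$ for all $t$. So the iterates cannot tend to infinity for all types.
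\end{proof}

\subsection{Negative moments}

Let $(\Lambda_i)$ be a non-trivial solution of \eqref{eq:L} with exponent $a$, and put $Z_i=\Lambda_i^{-1/a}$. Then
\begin{equation}\label{eq:Z}
Z_i\eqd\psi_\oplus(Z_{i'},Z_{i''},U),
\end{equation}
where
\[
\psi_\vee(x,y,u)=\min\Big(\frac xu,\frac y{1-u}\Big),\qquad
\psi_+(x,y,u)=\Big(\Big(\frac ux\Big)^{a}+\Big(\frac{1-u}y\Big)^{a}\Big)^{-1/a}\le\psi_\vee(x,y,u).
\]
We set both functions equal to $0$ if $xy=0$. Define
\[
B_{j,l}(a)=\frac{\Gamma(1+j/a)\,\Gamma(1+l/a)}{\Gamma(1+(j+l)/a)},
\]
which is at most $1$ by log-convexity of $\Gamma$. For integers $r\ge2$ we have
\begin{equation}\label{eq:int}
\int_0^1\psi_\vee^r\,du=\frac1{r-1}\sum_{j=1}^{r-1}\binom rjx^jy^{r-j},\qquad
\int_0^1\psi_+^r\,du=\frac1{r-1}\sum_{j=1}^{r-1}\binom rjB_{j,r-j}(a)\,x^jy^{r-j}.
\end{equation}
For the first identity, split the integral at $u=x/(x+y)$. For the second, put $\beta=1/a$ and substitute
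\[
u=\frac{x\sigma^\beta}{z},\qquad z=x\sigma^\beta+y(1-\sigma)^\beta,\qquad0<\sigma<1.
\]
Then $\psi_+=z$ and $du=\beta xy\,(\sigma(1-\sigma))^{\beta-1}z^{-2}\,d\sigma$. Expanding $z^{r-2}$ leaves Beta integrals, which give the stated coefficients.

Next we show that $\E Z_i<\infty$. Let $g(x)=\max_i\PP\{Z_i>x\}$. Distinguishing whether or not $U\in[\frac18,\frac78]$, we get
\[
g(x)\le g(x/8)^2+\tfrac14g(x/8)\le\tfrac12g(x/8)\qquad\text{for large }x.
\]
So $\E Z_i^{1/4}<\infty$ for all $i$. Since $\psi_\vee\le\big(xy/(u(1-u))\big)^{1/2}$, equation \eqref{eq:Z} now gives $\E Z_i^{1/2}<\infty$, and then $\E Z_i<\infty$.

Put $c_{i,r}=\E(Z_i^r)/r!$. By \eqref{eq:Z} and \eqref{eq:int}, for $r\ge2$,
\begin{equation}\label{eq:rec}
c_{i,r}=\frac1{r-1}\sum_{j=1}^{r-1}\big(p_i+(1-p_i)B_{j,r-j}(a)\big)\,c_{i',j}\,c_{i'',r-j},
\end{equation}
where $p_i$ is the probability that an edge of type $i$ is doubled in parallel. By induction, $c_{i,r}\le(\max_jc_{j,1})^r$. So the moments are finite and determine the laws.

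Conversely, let $c_{i,0}=1$ and $c_{i,1}>0$, and define $c_{i,r}$ by \eqref{eq:rec}. Suppose that for each $i$ the sequence $(r!\,c_{i,r})_{r\ge0}$ is a \emph{Stieltjes sequence}, that is, the moment sequence of a variable $Z_i\ge0$. By \eqref{eq:int}, the two sides of \eqref{eq:Z} have the same moments of every order $r\ge2$. Weight both laws by $x^2$. The resulting measures have equal moments, and these determine them because $c_{i,r}\le C^r$. So the two laws agree on $(0,\infty)$, and hence everywhere.

The probabilities $\PP\{Z_i>0\}$ are non-zero, so they equal $1$ by \eqref{eq:01}. Thus $(Z_i^{-a})$ is a non-trivial solution of \eqref{eq:L}. Together with Proposition~\ref{prop:range}, this shows that
\begin{equation}\label{eq:crit}
a\ge\alpha\iff\text{for some choice of the $c_{i,1}>0$, all $(r!\,c_{i,r})_{r\ge0}$ are Stieltjes sequences.}
\end{equation}
By scaling we may always take $c_{s,1}=1$.

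By Stieltjes' theorem \cite{S}, a sequence $(m_r)$ with $m_0=1$ is a Stieltjes sequence if and only if the Hankel matrices $(m_{j+l})_{0\le j,l\le n}$ and $(m_{j+l+1})_{0\le j,l\le n}$ are positive semidefinite for all $n$. So \eqref{eq:crit} is an explicit criterion.

\subsection{Bernoulli model}

Here \eqref{eq:crit} has no free parameter. We also determine the behaviour of $\alpha=\alpha(p)$ at both ends of its range.

For $p\to0$, normalize $\E W=1$. If $p\le\frac12$ then $\alpha\ge\frac12$, and \eqref{eq:W} gives $\frac52\E W^3\le2\E W^3+6\E W^2$. So $\E W^3$ stays bounded. Since $\alpha\to1$, every weak limit point of $W$ solves $W\eqd V(W'+W'')$ with mean $1$ and finite variance. On laws of mean $1$ this map is a contraction for the $L^2$ Wasserstein distance, because $2\E V^2<1$. Its fixed point is $\mathrm{Exp}(1)$. Therefore $\gamma\to\frac32$, and \eqref{eq:gamma} gives $\alpha=1-p/2+o(p)$.

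For $q\to0$, take moments of real order $r\ge1$ in \eqref{eq:W}. Using $(x+y)^r\le2^{r-1}(x^r+y^r)$, we get $1+r\alpha\le2p+q2^r$. The choice $2^r=1/(q\log(1/q))$ yields
\[
\alpha\le(1+o(1))\,\frac{\log2}{\log(1/q)}.
\]
In the other direction, \eqref{eq:jensen} gives $e^{\alpha t}\ge\E M_{N(t)}$. We have $M_{N(t)}\ge2$ unless all doublings up to time $t$ are parallel. That event has probability $\E p^{N(t)-1}\le e^{-t}/q$. The choice $e^t=q^{-1}\log(1/q)$ gives the matching lower bound.

\begin{theorem}\label{thm:bern}
For $a>0$ put $c_0(a)=c_1(a)=1$ and
\[
c_r(a)=\frac1{r-1}\sum_{j=1}^{r-1}\bigg(p+q\,\frac{\Gamma(1+\frac ja)\,\Gamma(1+\frac{r-j}a)}{\Gamma(1+\frac ra)}\bigg)c_j(a)\,c_{r-j}(a),\qquad r\ge2.
\]
Then $(r!\,c_r(a))_{r\ge0}$ is a Stieltjes sequence if and only if $a\ge\alpha(p)$. The limit $\Lambda$ in the Bernoulli model is characterized, up to scale, by
\[
\E(\Lambda^{-r/\alpha})=r!\,c_r(\alpha)\,\big(\E\Lambda^{-1/\alpha}\big)^r,\qquad r\ge0.
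\]
Furthermore,
\[
\alpha(p)=1-\frac p2+o(p)\quad\text{as }p\to0,\qquad\alpha(p)\sim\frac{\log2}{\log\frac1{1-p}}\quad\text{as }p\to1.
\]
\end{theorem}

\subsection{Binary model}

Here $p_f=1$ and $p_s=0$, and one free parameter remains in \eqref{eq:crit}. We obtain the following.

\begin{theorem}\label{thm:bin}
For $a,\lambda>0$ put $c_{s,0}=c_{f,0}=c_{s,1}=1$, $c_{f,1}=\lambda$ and, for $r\ge2$,
\[
c_{f,r}=\frac1{r-1}\sum_{j=1}^{r-1}c_{s,j}\,c_{s,r-j},\qquad
c_{s,r}=\frac1{r-1}\sum_{j=1}^{r-1}B_{j,r-j}(a)\,c_{s,j}\,c_{f,r-j}.
\]
There is a $\lambda$ for which both $(r!\,c_{s,r})_{r\ge0}$ and $(r!\,c_{f,r})_{r\ge0}$ are Stieltjes sequences if and only if $a\ge\alpha$. For $a=\alpha$ and $\lambda=\E\Lambda_f^{-1/\alpha}/\E\Lambda_s^{-1/\alpha}$, the limit $\Lambda\eqd\Lambda_f$ in the binary model is characterized, up to scale, by
\[
\E(\Lambda^{-r/\alpha})=r!\,c_{f,r}\,\big(\E\Lambda_s^{-1/\alpha}\big)^r,\qquad r\ge0.
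\]
\end{theorem}

\end{document}
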